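\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ly}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A short proof of continuity of the measure of the spectrum for
quasiperiodic Schr\"odinger operators with H\"older potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jitomirskaya and Mavi proved that, for a $\gamma$-H\"older sampling function
with $\gamma>1/2$, the spectra of periodic approximants converge almost
everywhere to the spectrum of a quasiperiodic Schr\"odinger operator on the set
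where the Lyapunov exponent is positive. We give a short elementary proof,
based on Fekete's lemma and on a construction of approximate eigenfunctions from
large Dirichlet determinants. One further step, an application of the
intermediate value theorem, extends the result to every $\gamma>0$.
\end{abstract}

\section{Introduction}

Let $f:\T=\R/\Z\to\R$ be continuous, and let $H_{\omega,\theta}$ act on
$\ell^2(\Z)$ by
\begin{equation}\label{op}
(H_{\omega,\theta}\psi)(n)=\psi(n+1)+\psi(n-1)+f(\theta+n\omega)\psi(n).
\end{equation}
Put $S(\omega)=\bigcup_\theta\sigma(H_{\omega,\theta})$. If $\omega$ is
irrational, all the spectra in this union coincide, so $S(\omega)$ is compact.
The set $S(p/q)$ is a union of at most $q$ compact intervals, namely the ranges
of the $q$ Floquet eigenvalues as functions of phase and quasimomentum. We are
concerned with recovering $S(\omega)$ from the sets $S(p/q)$. For Borel sets,
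$B_n\to B$ will mean that $\chi_{B_n}\to\chi_B$ Lebesgue almost everywhere, and
$|B|$ is the Lebesgue measure of $B$.

Convergence in the Hausdorff metric holds for every continuous $f$
\cite{AS,El}, but it does not control the measure. The finer question arose from
the Aubry--Andr\'e conjecture on the measure of the almost Mathieu spectrum.
Avron, van Mouche and Simon \cite{AMS} showed that $S(\omega)$ is
$1/2$-H\"older in $\omega$ for $f\in C^1$, and Last \cite{L93,L94} combined this
with a count of bands to treat frequencies of unbounded type. Badly approximable
frequencies call for a better modulus of continuity. Jitomirskaya and Last
\cite{JL} derived one from localization, and Jitomirskaya and Krasovsky
\cite{JK} from positivity of the Lyapunov exponent, for analytic $f$. In the
analytic category positivity was later removed by Jitomirskaya and Marx
\cite{JMarx}; see \cite{JLS} for recent progress on the companion problem for
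the intersection spectrum.

For rough $f$ the basic result is that of Jitomirskaya and Mavi \cite{JM14}. Han
\cite{Han} obtained analogues for shifts and skew-shifts on higher dimensional
tori, and Zhao \cite{Zhao} studied finitely differentiable potentials. To state
the result, fix an irrational $\omega$ and define, for $E\in\R$,
\[
A^E(\theta)=\begin{pmatrix}E-f(\theta)&-1\\1&0\end{pmatrix},\qquad
A^E_k(\theta)=A^E(\theta+(k-1)\omega)\cdots A^E(\theta),\qquad A_0^E=I.
\]
The Lyapunov exponent and its positivity set are
\[
\ly(E)=\lim_{k\to\infty}\frac1k\int_\T\ln\|A_k^E(\theta)\|\,d\theta,\qquad
L_+(\omega)=\{E:\ly(E)>0\}.
\]
Our main purpose is to give a simple proof of the following theorem.

\begin{theorem}[Jitomirskaya--Mavi \cite{JM14}]\label{main}
Let $\omega$ be irrational. There are rationals $p_n/q_n\to\omega$, depending
only on $\omega$, such that
\begin{equation}\label{conv}
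S(p_n/q_n)\cap L_+(\omega)\to S(\omega)\cap L_+(\omega)
\end{equation}
whenever $f\in C^\gamma(\T)$ with $\gamma>1/2$.
\end{theorem}

Dominated convergence then gives continuity of the measure.

\begin{corollary}\label{cor}
In the same setting,
$|S(p_n/q_n)\cap L_+(\omega)|\to|S(\omega)\cap L_+(\omega)|$.
\end{corollary}

It is asked in \cite{JM14} whether $1/2$ is a sharp threshold. A short addition
to our argument shows that it is not. To our knowledge this is new.

\begin{theorem}\label{all}
Along the same sequence, \eqref{conv} holds for every $f\in C^\gamma(\T)$ with
$\gamma>0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item As in \cite{JM14}, the sequence consists of all continued fraction
approximants if $\omega$ is Diophantine, and of a subsequence of them otherwise.
\item We also prove the more detailed form of Theorem~\ref{main} given in
\cite{JM14}; see Theorem~\ref{main2}.
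\end{enumerate}
\end{remark}

We keep the overall plan of \cite{JL,JK,JM14}: find a short approximate
eigenfunction with a very small error, change the frequency, and count bands as
in \cite{L93}. In \cite{JM14} the approximate eigenfunction is a truncated
generalized eigenfunction. Its construction uses a uniform version of the
subadditive ergodic theorem, a lower bound on the measure of the set of phases
with large transfer matrix, approximation of $f$ by trigonometric polynomials,
Schnol's theorem and Green's function estimates. We need none of these, for
three reasons.

First, we use the growth rate of $\max_\theta\|A^E_k(\theta)\|$ in place of
$\ly(E)$. Matching upper and lower bounds are then just Fekete's lemma, and we
never need to know that the two rates agree. Second, we put blocks with large
determinant at the two \emph{ends} of a box. A solution with Dirichlet boundary
conditions is then small at the ends by the three-term recursion alone. Third,
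all estimates are made at a single energy. The Borel--Cantelli lemma makes
uniformity in $E$ unnecessary.

Several ingredients have antecedents. That large transfer matrices persist on a
subexponentially small set of phases, and hence recur quickly, is the idea of
\cite{JM14}, developed further in \cite{JM17,Han,HJ}. The proof of
Lemma~\ref{quasi} is a form of the resolvent patching familiar from multiscale
analysis \cite{FS}. Ranges of Dirichlet eigenvalues over arcs of phases, which
appear in Section~\ref{s:all}, were used to study the spectrum for analytic $f$
in \cite{GS,DGSV}. Apart from the textbook facts recalled above and in
Section~\ref{s:cf}, everything we use is proved below.

Section~\ref{s:cf} fixes the sequence of approximants. Section~\ref{s:det}
produces large determinants, Section~\ref{s:hol} turns them into continuity
estimates, and Section~\ref{s:proof} proves Theorem~\ref{main}.
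Section~\ref{s:all} is needed only for Theorem~\ref{all}. Throughout we assume,
as we may, that $0<\gamma\le1$ and $|f(x)-f(y)|\le C_f\|x-y\|_\T^\gamma$, where
$\|\cdot\|_\T$ is the distance to $\Z$.

\section{Continued fraction approximants}\label{s:cf}

From now on $p_n/q_n$ are the continued fraction approximants of $\omega$, and
$\delta_n=|\omega-p_n/q_n|$. A \emph{denominator} is one of the numbers $q_n$.
For $n\ge1$ we have \cite{Kh}
\begin{equation}\label{cf}
\delta_n<\frac1{q_nq_{n+1}}<\frac1{q_n^2},\qquad q_{n+2}\ge2q_n,\qquad
q_n\delta_n=\|q_n\omega\|_\T=\min_{1\le j<q_{n+1}}\|j\omega\|_\T .
\end{equation}
In particular $\sum_nq_n^{-t}<\infty$ for all $t>0$. If $p/q$ is an approximant
and $0\le j<q$, then $j\omega$ is within $1/q$ of $jp/q$, and the points $jp/q$
are equally spaced on $\T$. So for a denominator $q$ and any
$\theta,\theta_0\in\T$,
\begin{equation}\label{dense}
\text{any $q$ consecutive integers include a $y$ with }
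\|\theta+y\omega-\theta_0\|_\T\le2/q .
\end{equation}

If the ratios $\ln q_{n+1}/\ln q_n$, $n\ge2$, are bounded, let
$\cN=\mathbb N$. Otherwise let $\cN\subset\mathbb N$ be an infinite set along
which they tend to infinity. Recall that $\omega$ is $\kappa$-Diophantine if
$\inf_{j\ge1}j^{1+\kappa}\|j\omega\|_\T>0$. By \eqref{cf}, such an $\omega$ has
$q_{n+1}=O(q_n^{1+\kappa})$, so that $\cN=\mathbb N$.

\begin{lemma}\label{scale}
For each $\tau>0$ there is $c>0$ such that, for all large $n\in\cN$, some
denominator $q$ satisfies $q_n^c\le q\le\delta_n^{-\tau}$.
\end{lemma}

\begin{proof}
If the ratios are bounded by $s$, let $q$ be the largest denominator not
exceeding $\delta_n^{-\tau}$. The next one is at most $q^s$, so
$q^s>\delta_n^{-\tau}>q_n^{2\tau}$. If they are unbounded, take $q=q_n$, since
$q_n\le q_{n+1}^\tau\le\delta_n^{-\tau}$ for large $n\in\cN$.
\end{proof}

The detailed form of Theorem~\ref{main} is as follows.

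\begin{theorem}\label{main2}
Let $f\in C^\gamma(\T)$, $0<\gamma\le1$.
\begin{enumerate}
\item If $\gamma>1/2$, then \eqref{conv} holds as $n\to\infty$ in $\cN$.
\item If $\omega$ is not $(\gamma^{-1}-1)$-Diophantine, then
$S(p_n/q_n)\to S(\omega)$ along a subsequence.
\end{enumerate}
\end{theorem}

\section{Large determinants from matrix cocycles}\label{s:det}

Fix $E\in\R$. For a word $v=(v_1,\dots,v_k)\in\R^k$ let $P(v)=\det(E-J_v)$,
where $J_v$ is the tridiagonal matrix with diagonal $v$ and off-diagonal entries
$1$. The transfer matrix of $v$ is
\begin{equation}\label{entries}
M(v)=\begin{pmatrix}E-v_k&-1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}E-v_1&-1\\1&0\end{pmatrix}
=\begin{pmatrix}P(v_1,\dots,v_k)&-P(v_2,\dots,v_k)\\
P(v_1,\dots,v_{k-1})&-P(v_2,\dots,v_{k-1})\end{pmatrix}.
\end{equation}
Suppose $u(n+1)+u(n-1)+v_nu(n)=Eu(n)$ for $1\le n\le k$. By \eqref{entries}, and
because $P$ is unchanged when the word is reversed,
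\begin{equation}\label{rec}
u(0)=0\ \Rightarrow\ u(k+1)=P(v)u(1),\qquad
u(k+1)=0\ \Rightarrow\ u(0)=P(v)u(k).
\end{equation}

Positivity of the Lyapunov exponent enters only through the next lemma.

\begin{lemma}\label{large}
Let $\ly(E)>0$ and $\nu>0$. For every sufficiently large integer $q$ there are
$\theta_0\in\T$ and $1\le k\le q$ such that, for $v\in\R^k$,
\[
\max_{1\le j\le k}|v_j-f(\theta_0+j\omega)|\le q^{-\gamma/2}
\quad\Longrightarrow\quad|P(v)|\ge q^\nu .
\]
\end{lemma}

\begin{proof}
The sequence $a_l=\max_\theta\|A^E_l(\theta)\|$ is submultiplicative. By
Fekete's lemma, $\lambda=\lim l^{-1}\ln a_l=\inf l^{-1}\ln a_l$ exists, and
clearly $\lambda\ge\ly(E)>0$. Put $\epsilon=\gamma\lambda/(4\nu+4)$. There is a
constant $C$ such that
\[
e^{\lambda l}\le a_l\le Ce^{(\lambda+\epsilon)l}\qquad\text{for all }l\ge0 .
\]
Let $m=\lceil(\nu+1)\lambda^{-1}\ln q\rceil$, so that
$e^{\lambda m}\ge q^{\nu+1}$ and $e^{\epsilon m}=O(q^{\gamma/4})$. Choose
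$\theta$ so that the word $w=(f(\theta+j\omega))_{j=1}^m$ has $\|M(w)\|=a_m$.

Let $v\in\R^m$ satisfy $\max_j|v_j-w_j|\le\eta:=q^{-\gamma/2}$. Write each
factor of $M(v)$ as the corresponding factor of $M(w)$ plus an error of norm at
most $\eta$, and multiply out. A term with $s$ errors contains $s+1$ matrices of
the form $A^E_l(\cdot)$, $l\ge0$, whose lengths add up to at most $m$. Hence
\[
\|M(v)-M(w)\|\le\sum_{s=1}^m\binom ms\eta^sC^{s+1}e^{(\lambda+\epsilon)m}
=Ce^{(\lambda+\epsilon)m}\big((1+C\eta)^m-1\big)
=e^{\lambda m}\,O(q^{-\gamma/4}\ln q).
\]
Some entry of $M(w)$ has modulus at least $e^{\lambda m}/2$. For large $q$, the
same entry of $M(v)$ therefore has modulus at least $e^{\lambda m}/4\ge q^\nu$,
for all such $v$. By \eqref{entries} this entry is $\pm P$ of a fixed subword,
of length $k\in[m-2,m]\subset[1,q]$. The corresponding subword of $w$ is
$(f(\theta_0+j\omega))_{j=1}^k$ with $\theta_0=\theta$ or $\theta+\omega$.
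\end{proof}

\section{H\"older continuity in frequency}\label{s:hol}

We repeatedly use that $\dist(E,\sigma(H))\le\|(H-E)g\|$ for a self-adjoint $H$
and a unit vector $g$.

\subsection{The general case}

The following estimate and its proof are those of \cite{AMS}, adapted to
H\"older $f$ in \cite{JM14}. For Theorem~\ref{main} we need from it only the
classical Hausdorff continuity of \cite{AS,El}. The exponent matters for part 2
of Theorem~\ref{main2}.

\begin{theorem}\label{general}
Let $\alpha,\alpha'\in\R$ with $\delta=|\alpha-\alpha'|\in(0,1]$, and let
$E\in S(\alpha)$. Then
$\dist(E,S(\alpha'))\le(4+2C_f)\delta^{\gamma/(1+\gamma)}$.
\end{theorem}

\begin{proof}
Let $N=\lceil\delta^{-\gamma/(1+\gamma)}\rceil$. Choose $H=H_{\alpha,\theta}$
and a unit vector $\psi$ with $\|(H-E)\psi\|\le1/(2N)$. Put
$h_j(n)=\max(0,1-|n-j|/N)$. Then $\sum_j\|h_j\psi\|^2=\|h_0\|^2\ge2N/3$ and
$\sum_n|h_0(n+1)-h_0(n)|^2=2/N$. Writing
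$(H-E)h_j\psi=h_j(H-E)\psi+[H,h_j]\psi$, we get
\[
\Big(\sum_j\|(H-E)h_j\psi\|^2\Big)^{1/2}
\le\frac{\|h_0\|}{2N}+2\sqrt{\frac2N}<\frac4N\|h_0\| .
\]
So $\|(H-E)h_j\psi\|<(4/N)\|h_j\psi\|$ for some $j$. If
$\theta'+j\alpha'=\theta+j\alpha$, the potentials of $H$ and
$H_{\alpha',\theta'}$ differ by at most $C_f(N\delta)^\gamma$ on the support of
$h_j$. Thus $\dist(E,S(\alpha'))\le4/N+C_f(N\delta)^\gamma$, which gives the
claim.
\end{proof}

\subsection{The case of positive Lyapunov exponent}

We first construct the approximate eigenfunctions. This step has nothing to do
with quasiperiodicity. We write $e_x$ for the standard basis of $\ell^2(\Z)$.

\begin{lemma}\label{quasi}
Let $H$ be a Schr\"odinger operator on $\ell^2(\Z)$ with bounded real potential
$V$, and let $E\in\sigma(H)$ and $R>0$. Let $\cB$ be a family of finite nonempty
intervals $B\subset\Z$ with $|P(V|_B)|\ge R$, such that every interval of $N$
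sites contains a member of $\cB$. Then there are an interval of at most $2N+1$
sites, beginning and ending with members of $\cB$, and a unit vector $g$
supported in it, such that
\[
\|(H-E)g\|\le7N/R .
\]
\end{lemma}

\begin{proof}
For each $x\in\Z$ choose a member of $\cB$ in $[x-N,x-1]$ and one in
$[x+1,x+N]$. Let $[a,b]$ be the smallest interval containing both. There is a
unit vector $g_x$ supported in $[a,b]$ such that $(H-E)g_x$ vanishes on
$[a,b]\setminus\{x\}$, because there are fewer equations than unknowns. Thus,
for some number $c_x$,
\begin{equation}\label{three}
(H-E)g_x=c_xe_x+g_x(a)e_{a-1}+g_x(b)e_{b+1}.
\end{equation}
Since $g_x(a-1)=g_x(b+1)=0$ and $|g_x|\le1$ everywhere, \eqref{rec} applied on
the two end blocks gives
\[
|g_x(a)|\le1/R,\qquad|g_x(b)|\le1/R .
\]
So it suffices to find an $x$ with $|c_x|<5N/R$.

Suppose there is none. The matrix $Q$ with columns $g_x/c_x$ is a band matrix
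with bounded entries, hence a bounded operator. By \eqref{three},
$(H-E)Q=I+K$, where the entries of $K$ have modulus at most $1/(5N)$ and lie on
$2N+2$ diagonals. Hence $\|K\|\le4/5$, and $H-E$ is onto. A self-adjoint
operator that is onto is invertible, contrary to $E\in\sigma(H)$.
\end{proof}

\begin{theorem}\label{positive}
Let $E\in S(\omega)\cap L_+(\omega)$ and $\nu>0$. For every sufficiently large
denominator $q$ and every $\omega'\in\R$,
\[
\dist(E,S(\omega'))\le14q^{1-\nu}+C_f(5q|\omega-\omega'|)^\gamma .
\]
\end{theorem}

\begin{proof}
Take $\theta_0$ and $k$ from Lemma~\ref{large}, with $q$ so large that
$C_f(2/q)^\gamma\le q^{-\gamma/2}$. Fix a phase $\theta$, and let $\cB$ consist
of the intervals $[y+1,y+k]$ with $\|\theta+y\omega-\theta_0\|_\T\le2/q$. On
each of them the potential of $H_{\omega,\theta}$ has $|P|\ge q^\nu$. By
\eqref{dense}, every interval of $2q$ sites contains one of them.

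Apply Lemma~\ref{quasi} with $N=2q$ and $R=q^\nu$. Translate the resulting
interval to $[1,\ell]$, changing $\theta$ accordingly. We obtain $\ell\le5q$, a
phase $\theta$ and a unit vector $g$ supported in $[1,\ell]$, with
\begin{equation}\label{box}
\|(H_{\omega,\theta}-E)g\|\le14q^{1-\nu},\qquad
\|\theta+y\omega-\theta_0\|_\T\le2/q\quad\text{for }y=0\text{ and }y=\ell-k .
\end{equation}
On $[1,\ell]$ the potentials of $H_{\omega,\theta}$ and $H_{\omega',\theta}$
differ by at most $C_f(5q|\omega-\omega'|)^\gamma$, and the estimate follows.
\end{proof}

\section{Almost everywhere convergence. Proof of Theorem~\ref{main2}}
\label{s:proof}

We use the band count of \cite{L93} in the following form.

\begin{lemma}\label{count}
Let $Y\subset\R$ be a Borel set, and let $n$ run through an infinite set of
indices on which $r_n>0$ and $\sum q_nr_n<\infty$. Suppose that almost every
$E\in S(\omega)\cap Y$ satisfies $\dist(E,S(p_n/q_n))\le r_n$ for all $n$ beyond
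some $n(E)$. Then $S(p_n/q_n)\cap Y\to S(\omega)\cap Y$.
\end{lemma}

\begin{proof}
If $E\notin S(\omega)$, then $\dist(E,S(\omega))>0$, and so
$E\notin S(p_n/q_n)$ for large $n$ by Theorem~\ref{general}. For the remaining
energies, recall that $S(p_n/q_n)$ is a union of at most $q_n$ compact
intervals. Therefore
\[
|\{E:0<\dist(E,S(p_n/q_n))\le r_n\}|\le2q_nr_n .
\]
By the Borel--Cantelli lemma almost every $E$ lies in only finitely many of
these sets. Hence almost every $E\in S(\omega)\cap Y$ lies in $S(p_n/q_n)$ for
all large $n$.
\end{proof}

\begin{proof}[Proof of part 1, and of Theorem~\ref{main}]
Fix $\beta\in(1/2,\gamma)$. Apply Lemma~\ref{scale} with $\tau=1-\beta/\gamma$,
and put $\nu=1+2/c$. For large $n\in\cN$ the denominator $q$ it provides
satisfies
\[
q^{1-\nu}\le q_n^{-2},\qquad(q\delta_n)^\gamma\le\delta_n^\beta\le q_n^{-2\beta}.
\]
By Theorem~\ref{positive}, every $E\in S(\omega)\cap L_+(\omega)$ satisfies
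\[
\dist(E,S(p_n/q_n))\le r_n:=(14+5C_f)q_n^{-2\beta}
\]
for all large $n\in\cN$. Since $2\beta>1$, we have $\sum q_nr_n<\infty$, and
Lemma~\ref{count} with $Y=L_+(\omega)$ gives \eqref{conv}. The set $\cN$ depends
only on $\omega$, so Theorem~\ref{main} follows.
\end{proof}

\begin{proof}[Proof of part 2]
The hypothesis says that $\inf_jj^{1/\gamma}\|j\omega\|_\T=0$. By the last
relation in \eqref{cf}, $\liminf q_n^{1+1/\gamma}\delta_n=0$. So
$\sum q_n\delta_n^{\gamma/(1+\gamma)}<\infty$ along some subsequence. Now use
Theorem~\ref{general} and Lemma~\ref{count} with $Y=\R$.
\end{proof}

\section{Arbitrary H\"older exponents. Proof of Theorem~\ref{all}}\label{s:all}

The restriction $\gamma>1/2$ came from the second term in
Theorem~\ref{positive}. For almost every energy this term can be removed,
because the effect of the change of frequency on an eigenvalue of the box can be
cancelled by a change of phase.

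\begin{theorem}\label{super}
Let $f\in C^\gamma(\T)$, $0<\gamma\le1$. For almost every
$E\in S(\omega)\cap L_+(\omega)$, every $\nu\ge7$ and every sufficiently large
denominator $q$,
\[
|\omega-\omega'|\le q^{-7/\gamma}\quad\Longrightarrow\quad
\dist(E,S(\omega'))\le2q^{-\nu}.
\]
\end{theorem}

\begin{proof}
Let $\mu_{j,\ell}(\alpha,\theta)$ be the $j$th eigenvalue, in increasing order,
of the restriction of $H_{\alpha,\theta}$ to $[1,\ell]$. It is continuous in
$\theta$. Divide $\T$ into $q$ closed arcs $I$ of length $1/q$. Let $Z_q$ be the
set of endpoints of all the intervals $\mu_{j,\ell}(\omega,I)$ with
$1\le j\le\ell\le5q$. It has at most $50q^3$ points, so by the Borel--Cantelli
lemma almost every $E$ satisfies
\begin{equation}\label{generic}
\dist(E,Z_q)>q^{-5}\qquad\text{for all large }q .
\end{equation}
Fix such an $E$ in $S(\omega)\cap L_+(\omega)$. Let $q$ be a large denominator,
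and take $\theta_0,k,\ell,\theta$ as in \eqref{box}. Since
$14q^{1-\nu}\le q^{-5}$, some $\mu=\mu_{j,\ell}$ has
$|\mu(\omega,\theta)-E|\le q^{-5}$. Let $I$ be one of our arcs containing
$\theta$, and write $\mu(\omega,I)=[E_-,E_+]$. By \eqref{generic},
\[
E_-+q^{-5}<E<E_+-q^{-5}.
\]

Now let $|\omega-\omega'|\le q^{-7/\gamma}$. At any phase, replacing $\omega$ by
$\omega'$ changes the potential on $[1,\ell]$, and hence $\mu$, by at most
$5C_fq^{-6}\le q^{-5}$. So $\mu(\omega',\cdot)$ takes values on both sides of
$E$ on $I$, and there is $\theta'\in I$ with $\mu(\omega',\theta')=E$. By
\eqref{box}, for $y\in\{0,\ell-k\}$ and $1\le i\le k$,
\[
|f(\theta'+(y+i)\omega')-f(\theta_0+i\omega)|
\le q^{-5}+C_f(3/q)^\gamma\le q^{-\gamma/2}.
\]
By Lemma~\ref{large}, the potential of $H_{\omega',\theta'}$ has $|P|\ge q^\nu$
on both end blocks of $[1,\ell]$. Let $u$ be a normalized eigenvector for the
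eigenvalue $\mu(\omega',\theta')=E$, extended by zero to $\Z$. Then \eqref{rec}
gives $|u(1)|,|u(\ell)|\le q^{-\nu}$, and so
\[
\|(H_{\omega',\theta'}-E)u\|=\|u(1)e_0+u(\ell)e_{\ell+1}\|\le2q^{-\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Apply Lemma~\ref{scale} with $\tau=\gamma/7$, and put $\nu=\max(7,2/c)$. For
large $n\in\cN$ the resulting denominator $q$ satisfies
$\delta_n\le q^{-7/\gamma}$ and $q^{-\nu}\le q_n^{-2}$. By Theorem~\ref{super},
the hypothesis of Lemma~\ref{count} holds with $Y=L_+(\omega)$ and
$r_n=2q_n^{-2}$.
\end{proof}

\end{document}
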